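\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{problem}{Problem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[A coloring obstruction]{A Coloring Obstruction for Intersective Polynomials}
\author{Claude}
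\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bergelson--Leibman proof of the polynomial Szemer\'edi theorem rests on a coloring theorem in a uniform form: Ramsey sets of bounded size exist for arbitrarily divisible differences. The lack of an intersective analogue has been regarded as the main obstacle to adapting this proof to the conjecture of Bergelson, Leibman, and Lesigne. We show that the analogue is false. For the patterns divisible by an intersective polynomial $p$, the uniform coloring theorem and its density counterpart hold if and only if $p$ has an integer root. Both always hold for two-point patterns, and in the absence of an integer root both fail already for a three-point pattern. The obstruction is the area enclosed by a loop on a complex algebraic curve. The conjecture itself is not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

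\section{Introduction and main results}

Furstenberg and Katznelson \cite{FuK} proved the multidimensional Szemer\'edi theorem by lifting multiple recurrence through a tower of extensions. Bergelson and Leibman \cite{BL} used the same plan to treat all polynomial patterns that vanish at the origin. In both proofs, the compact part of each extension is handled by a coloring theorem.

To discuss polynomials with constant terms we fix some terminology. A \emph{pattern} in $\Z^d$ is a tuple $\bP=(P_1,\ldots,P_\ell)$ of maps $\Z\to\Z^d$ whose coordinates are integer-valued polynomials, not all zero. An \emph{$n$-configuration} is a set
\[
\{x,\ x+P_1(n),\ \ldots,\ x+P_\ell(n)\}.
\]
The pattern is \emph{jointly intersective} if for every $W\in\N$ there is $n\in\Z$ with $P_1(n),\ldots,P_\ell(n)\in W\Z^d$. The following is the one-variable case of \cite[Conjecture~6.3]{BLL}.

\begin{conjecture*}[Bergelson, Leibman, Lesigne]
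If $\bP$ is jointly intersective, then every subset of $\Z^d$ of positive upper density contains an $n$-configuration for infinitely many~$n$.
\end{conjecture*}

The case $d=1$ is the main result of \cite{BLL}; for two points it goes back to Kamae and Mend\`es France \cite{KM}. Later work concerns patterns with fixed directions, $P_i(n)=p_i(n)v_i$. Frantzikinakis and Kuca treated linearly independent $p_i$ \cite{FK1} and the case $\ell=2$ \cite{FK2}. Frantzikinakis and Sclosa \cite{FS} treated pairwise independent $p_i$. These multiple recurrence theorems all rely on the theory of Host--Kra seminorms or factors. As explained in \cite{BLL} and \cite{FS}, the argument of \cite{BL} is unavailable because no suitable coloring theorem is known for intersective polynomials.

The purpose of this article is to decide whether such a theorem exists. We first recall what the argument asks of it. The number of colors is dictated by the compact extension. The coloring theorem then supplies finite sets, of a size that does not depend on the averaging parameter, and recurrence in the base is applied to all points of these sets. The base may be any finite rotation, so the sets must be available with differences divisible by any given integer. This leads to the next definition, in which we call $n$ \emph{$W$-admissible} if the vectors $P_1(n),\ldots,P_\ell(n)$ lie in $W\Z^d$ and are not all zero.

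\begin{definition}
A pattern has the \emph{uniform coloring property} if for every $r\in\N$ there is $M\in\N$ such that the following holds. For every $W\in\N$ there is $S\subseteq\Z^d$ with $|S|\le M$, every $r$-coloring of which contains a monochromatic $n$-configuration with $n$ being $W$-admissible.

It has the \emph{uniform density property} if for every $\delta>0$ there is $J\in\N$ such that the following holds. For every $W\in\N$ there are $W$-admissible $n_1,\ldots,n_J$ such that every subset of $\Z^d$ of upper density at least $\delta$ contains an $n_j$-configuration for some~$j$.
\end{definition}

Our main result says that these properties characterize the polynomials that are already covered by \cite{BL}.

\begin{maintheorem}\label{T:A}
Let $p$ be a non-constant intersective polynomial. The following are equivalent:
\begin{enumerate}[(i)]
\item $p$ has an integer root;
\item every pattern whose coordinates are divisible by $p$ has the uniform coloring property;
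\item every pattern whose coordinates are divisible by $p$ has the uniform density property.
\end{enumerate}
If $p$ has no integer root, then there is $g\in\Z[x]$ such that both properties fail for the rectangle pattern
\begin{equation}\label{E:rect}
(gp,0),\quad (0,p),\quad (gp,p)
\end{equation}
in $\Z^2$, and for the three-point pattern $(gp,p,0,0)$, $(0,0,gp,p)$ in $\Z^4$. If all roots of $p$ are real, we can take $g(x)=x$.
\end{maintheorem}

The last sentence applies, for instance, to $(x^2-2)(x^2-17)(x^2-34)$. Rational roots do not help, as the following explicit case shows.

\begin{corollary*}
Let $p(n)=(2n+1)(3n+1)$. For every $J\in\N$ there is $W\in\N$ with the following property. Whenever $W$ divides $p(n_1),\ldots,p(n_J)$, some subset of $\Z^2$ of density greater than $1/12$ contains none of the rectangles
\[
\{x,\ x+n_jp(n_j)\}\times\{y,\ y+p(n_j)\},\qquad x,y\in\Z,\quad j\in[J].
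\]
\end{corollary*}

Rectangles enter the argument of \cite{BL} even if one only wants fixed directions. There the coloring theorem is applied to all sums of a compact part and a weak mixing part of the pattern. For the iterates $T_1^{g(n)p(n)},T_2^{p(n)}$, with $T_1$ compact and $T_2$ weak mixing, these sums form \eqref{E:rect}.

The phenomenon is not confined to specially chosen polynomials. For $P\colon\Z\to\Z^k$, the \emph{corner pattern} $\mathbf C_\ell(P)$ is the pattern in $(\Z^k)^\ell$ whose $i$-th map equals $P$ in the $i$-th block and $0$ in the other blocks. It corresponds to recurrence along $P(n)$ for $\ell$ commuting $\Z^k$-actions.

\begin{maintheorem}\label{T:B}
Let $P=(p_1,\ldots,p_k)$ be jointly intersective, and suppose that $p_1,\ldots,p_k$ generate the field $\Q(x)$. If $P$ has an integer zero, then every $\mathbf C_\ell(P)$ has both uniform properties. Otherwise, for all sufficiently large $\ell$, it has neither.
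\end{maintheorem}

Finally, the number three in Theorem~\ref{T:A} is optimal.

\begin{maintheorem}\label{T:C}
Every jointly intersective pattern with $\ell=1$ has both uniform properties.
\end{maintheorem}

These results fall short of deciding the conjecture, and they do not contradict it. The conjecture predicts that $M$ and $J$ exist for each fixed $W$, and we show that they cannot be chosen independently of $W$. Thus the scheme of \cite{FuK,BL} cannot be completed by supplying the missing coloring theorem.

\subsection*{Notation}
We write $[N]:=\{1,\ldots,N\}$, $\T:=\R/\Z$ and $e(t):=\exp(2\pi it)$. The fractional part of $t$ is $\{t\}$, and $\norm t$ is the distance from $t$ to $\Z$. Densities are taken along the cubes $[-N,N]^d$. Divisibility of polynomials is understood in $\Q[x]$. For a tuple $P$ of polynomials, $Z(P)$ is the set of their common complex roots.

\section{Overview of the proof}

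\subsection{A model example}
Let $p(x)=(2x+1)(3x+1)$. The natural way to produce a bounded set of highly divisible values of $p$ is to choose $t$ with $p(t)$ highly divisible, and to use finitely many parameters of the form $n(t)=t+p(t)h(t)$ with $h\in\Z[t]$. For large $t$, the resulting coloring problem is a problem about the group $\Z[t]^2$.

\begin{example}\label{Ex:model}
For $u,v\in\Z[t]$ let
\[
\Psi(u,v):=c\int_{-1/2}^{-1/3}u(t)v'(t)\,dt .
\]
Every parameter $n(t)$ as above fixes both endpoints. A change of variables and an integration by parts give
\[
\Psi\big(np(n),p(n)\big)=c\int_{-1/2}^{-1/3}xp(x)p'(x)\,dx=-\frac c2\int_{-1/2}^{-1/3}p(x)^2\,dx .
\]
This does not depend on $n$, and we choose $c$ so that it equals $1/2$. Color $(u,v)$ by $\lfloor 4\{\Psi(u,v)\}\rfloor$. As $\Psi$ is bi-additive, its alternating sum over the vertices of a rectangle with sides $np(n)$ and $p(n)$ is $1/2$. For a monochromatic rectangle this sum would be at distance less than $1/2$ from $\Z$. Hence no such rectangle is monochromatic.
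\end{example}

Up to a constant, the integral is the area enclosed by the loop that $x\mapsto(xp(x),p(x))$ traces between the two roots, and area does not depend on the parametrization.

\subsection{The general case}
We have to exclude all bounded sets of parameters, whether or not they come from a polynomial family. We let $W\to\infty$ and pass to an ultraproduct. The parameters then generate the coordinate ring of an algebraic variety $V$, about which we use two facts. First, $V$ is connected, because it arises from integer points. Second, the $q$-adic limits of the parameters give points of $V$ at which all parameters are roots of $p$. If $p$ has no integer root, then boundedly many such points suffice for every parameter to take two different values. Integrating along paths between these points, we recover Example~\ref{Ex:model}. This is done in Section~\ref{S:area}, and in Section~\ref{S:color} we return to the integers. The positive results are proved in Section~\ref{S:pos}.

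Obstructing multiple recurrence by a polynomial phase is a classical device; see \cite{FLW}. The integrals we use are the simplest of Chen's iterated integrals \cite{Chen}. The new point is that they attach such a phase to every bounded set of highly divisible values.

\subsection{Beyond rectangles and corners}
The area form is antisymmetric on loops, and we do not know how to make a pattern with fixed directions detect it. So our results leave the following question open, even when all the $p_i$ are equal.

\begin{problem}
Let $p_1,\ldots,p_\ell$ be jointly intersective and $v_1,\ldots,v_\ell\in\Z^d$. Does the pattern $(p_1v_1,\ldots,p_\ell v_\ell)$ have the uniform density property?
\end{problem}

\section{Preliminaries}

\subsection{Polynomial maps}
For a map $\phi$ between abelian groups let $\Delta_h\phi(x):=\phi(x+h)-\phi(x)$. We say that $\phi$ is \emph{polynomial of degree at most $s$} if all its $(s+1)$-fold differences vanish. The restriction to the diagonal of a map that is additive in each of at most $s$ variables has this property. The next lemma is a standard form of Weyl's theorem.

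\begin{lemma}\label{L:Weyl}
Let $H$ be a countable $\Q$-vector space and $\phi\colon H\to\T$ a non-constant polynomial map. Then $\E_{h\in\Phi_N}e(\phi(h))\to0$ for every F\o lner sequence $(\Phi_N)$ in $H$.
\end{lemma}

\begin{proof}
We use induction on the degree. The set $H_0$ of those $h$ for which $\Delta_h\phi$ is constant is a subgroup. If $H_0=H$, then $\phi-\phi(0)$ is a non-trivial homomorphism and the claim is clear. Otherwise $H_0$ has infinite index, since $H$ is divisible. Choose $h_1,\ldots,h_K$ in distinct cosets of $H_0$. For $a\ne b$ the map $\phi(\cdot+h_a)-\phi(\cdot+h_b)$ is non-constant and has smaller degree. Hence
\[
\limsup_{N\to\infty}\big|\E_{h\in\Phi_N}e(\phi(h))\big|^2\le
\limsup_{N\to\infty}\E_{h\in\Phi_N}\Big|\frac1K\sum_{a=1}^Ke(\phi(h+h_a))\Big|^2=\frac1K ,
\]
and $K$ is arbitrary.
\end{proof}

\subsection{Ultrapowers}\label{SS:ultra}
Fix a non-principal ultrafilter on $\N$, and let ${}^*\Z\subseteq{}^*\Q$ be the corresponding ultrapowers. An element of ${}^*\Z$ is \emph{divisible} if it is a multiple of every $W\in\N$. For a prime $q$, the limit along the ultrafilter in the compact ring $\Z_q$ is a ring homomorphism ${}^*\Z\to\Z_q$. It vanishes on divisible elements, and it extends to a homomorphism of $\Q$-algebras
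\[
\rho_q\colon{}^*\Z\otimes\Q\to\Q_q .
\]
We regard ${}^*\Z\otimes\Q$ as a subring of ${}^*\Q$.

\subsection{Paths on varieties}
Let $n_1,\ldots,n_J\in{}^*\Z$ and $R:=\Q[n_1,\ldots,n_J]$. Let $V$ be the set of $\Q$-algebra homomorphisms $o\colon R\to\C$. The map $o\mapsto(o(n_1),\ldots,o(n_J))$ identifies $V$ with an algebraic subset of $\C^J$. Every $u\in R$ defines a polynomial function $u(o):=o(u)$ on $V$.

\begin{lemma}\label{L:path}
Any two points of $V$ are joined by a continuous path $\gamma\colon[0,1]\to V$ of bounded variation.
\end{lemma}

\begin{proof}
A non-zero polynomial over $\Q$ has finitely many rational roots, so all its roots in ${}^*\Q$ lie in $\Q$. Thus $\Q$ is algebraically closed in the fraction field of $R$. In characteristic zero this implies that $R\otimes_\Q\C$ is a domain \cite[Chapter~VIII, \S4]{Lang}. So $V$ is an irreducible complex variety, and it is therefore connected in the Euclidean topology \cite[Chapter~VII, \S2]{Sh}. Two points of a connected semialgebraic set are joined by a continuous semialgebraic path \cite[Theorem~2.4.5 and Proposition~2.5.13]{BCR}. The real coordinates of such a path are piecewise monotone \cite[Chapter~3]{vdD}, hence of bounded variation.
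\end{proof}

For such a path and $u,v\in R$, we write $\int_\gamma u\,dv$ for the Riemann--Stieltjes integral of $u\circ\gamma$ against $v\circ\gamma$. It is $\Q$-bilinear in $(u,v)$. For $B\in\Q[x]$ and $n\in R$, the chain rule for continuous functions of bounded variation gives
\begin{equation}\label{E:chain}
\int_\gamma u\,dB(n)=\int_\gamma uB'(n)\,dn,\qquad
\int_\gamma B'(n)\,dn=B\big(n(\gamma(1))\big)-B\big(n(\gamma(0))\big).
\end{equation}

\section{The area obstruction}\label{S:area}

Let $P=(p_1,\ldots,p_k)$ be a tuple of integer-valued polynomials, not all zero. We say that $U\in\Q[y_1,\ldots,y_k]$ is \emph{separating} for $P$ if an antiderivative of $U(P(x))\,p_k'(x)$ is injective on the finite set $Z(P)$. Separating polynomials will be supplied by the following lemma.

\begin{lemma}\label{L:sep}
Let $f\in\Q[x]$ be non-zero and $Z\subseteq\C$ finite. Then there is a non-zero $g\in\Z[x]$ such that an antiderivative of $gf$ is injective on $Z$.
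\end{lemma}

\begin{proof}
Let $\theta\ne\theta'$ be points of $Z$, and put $z(t):=\theta+t(\theta'-\theta)$. There is $g\in\C[x]$ with $g(z(t))=\overline{f(z(t))}$ for real $t$. For this $g$ we have
\[
\int_\theta^{\theta'}gf\,dx=(\theta'-\theta)\int_0^1|f(z(t))|^2\,dt\ne0 .
\]
By linearity, the $g\in\Q[x]$ with $\int_\theta^{\theta'}gf\,dx=0$ form a proper subspace. Finitely many proper subspaces do not cover $\Q[x]$. We take a non-zero $g$ outside all of them and clear denominators.
\end{proof}

The next proposition is the core of the argument. The essential point is that $\eta$ does not depend on $J$.

\begin{proposition}\label{P:area}
Let $P$ be jointly intersective with no integer zero, and let $U$ be separating for $P$. Then there is $\eta>0$ with the following property. Let $J\in\N$, let $n_1,\ldots,n_J\in{}^*\Z$ be such that all $p_i(n_j)$ are divisible, and let $R:=\Q[n_1,\ldots,n_J]$. Then there is a polynomial map $\Psi\colon R^k\to\R$ of degree at most $\deg U+1$ such that
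\[
\Psi(0)=0\qquad\text{and}\qquad\norm{\Psi(P(n_j))}\ge\eta\quad\text{for all }j\in[J].
\]
If $k=2$ and $U=y_1$, then $\Psi$ is bi-additive.
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\smallskip
\textit{1. The choice of $\eta$.}
Let $Z:=Z(P)$, and let $B\in\Q[x]$ be an antiderivative of $U(P)p_k'$. The field $K:=\Q(Z)\subseteq\C$ is a finite Galois extension of $\Q$, since $Z$ is the set of roots of $\gcd(p_1,\ldots,p_k)$. Let $\mathcal Q$ consist of $2$ and of all primes that divide the denominator of a rational element of $Z$. Put
\[
I:=\mathcal Q\times\operatorname{Gal}(K/\Q),\qquad F:=\big(B(Z)-B(Z)\big)^I\setminus\{0\}.
\]
Then $F$ is a finite set of non-zero vectors in $\C^I$. So there are an $\R$-linear map $\lambda\colon\C^I\to\R$ and $\eta>0$ such that $\norm{\lambda(f)}\ge\eta$ for all $f\in F$. These data depend only on $P$ and $U$.

\smallskip
\textit{2. Special points of $V$.}
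Let $n_1,\ldots,n_J$ be as in the statement, let $V$ be the associated variety, and let $q\in\mathcal Q$. We have $\rho_q(n_j)\in\Z_q$ and
\[
p_i(\rho_q(n_j))=\rho_q(p_i(n_j))=0\qquad\text{for all }i,j.
\]
Hence $\rho_q(R)$ is a number field. Composing $\rho_q$ with an embedding of this field in $\C$, we get a point $o_q\in V$ with $n_j(o_q)\in Z$ for all $j$. In particular $o_q(R)\subseteq K$. For $\iota=(q,\sigma)\in I$ we can thus define $o_\iota:=\sigma\circ o_q\in V$, and again $n_j(o_\iota)\in Z$ for all $j$.

\smallskip
\textit{3. No parameter is constant on the special points.}
Suppose that for some $j$ we have $n_j(o_\iota)=\theta$ for all $\iota\in I$. Then $\theta\in Z$ is fixed by $\operatorname{Gal}(K/\Q)$, so it is rational. It follows that $\theta=\rho_q(n_j)\in\Z_q$ for every $q\in\mathcal Q$. But $\mathcal Q$ contains all primes dividing the denominator of $\theta$. So $\theta$ is an integer zero of $P$, contrary to our assumption.

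\smallskip
\textit{4. Integration.}
Fix $\iota_0\in I$. By Lemma~\ref{L:path}, for each $\iota\in I$ there is a path $\gamma_\iota$ from $o_{\iota_0}$ to $o_\iota$. For $v=(v_1,\ldots,v_k)\in R^k$ define
\[
\Psi_\iota(v):=\int_{\gamma_\iota}U(v)\,dv_k,\qquad \Psi(v):=\lambda\big((\Psi_\iota(v))_{\iota\in I}\big).
\]
Expanding $U$ into monomials, we see that $\Psi$ is a sum of diagonal restrictions of multi-additive maps in at most $\deg U+1$ variables. So it is polynomial of the stated degree. Clearly $\Psi(0)=0$, and $\Psi$ is bi-additive when $k=2$ and $U=y_1$. By \eqref{E:chain},
\[
\Psi_\iota(P(n_j))=\int_{\gamma_\iota}B'(n_j)\,dn_j=B\big(n_j(o_\iota)\big)-B\big(n_j(o_{\iota_0})\big).
\]
By Step 3 and the injectivity of $B$ on $Z$, this is non-zero for some $\iota$. Hence the vector $(\Psi_\iota(P(n_j)))_{\iota\in I}$ belongs to $F$, and $\norm{\Psi(P(n_j))}\ge\eta$.
\end{proof}

\section{Colorings and dense sets}\label{S:color}

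Throughout this section $P$, $U$ and $\eta$ are as in Proposition~\ref{P:area}, and $\bP=(P_1,\ldots,P_\ell)$ is one of the following patterns in $\Z^d$:
\begin{enumerate}[(a)]
\item the corner pattern $\mathbf C_\ell(P)$, where $\ell\ge\deg U+1$;
\item the rectangle pattern $(p_1,0),(0,p_2),(p_1,p_2)$, where $k=2$ and $U=y_1$.
\end{enumerate}
In both cases a $W$-admissible $n$ satisfies $P(n)\in W\Z^k$. We let $m:=\lceil\ell/\eta\rceil$ and $r:=m^\ell$.

\subsection{Colorings in the ultrapower}

\begin{lemma}\label{L:color}
Let $n_1,\ldots,n_J$ and $R$ be as in Proposition~\ref{P:area}. Then $R^d$ has an $r$-coloring with no monochromatic $n_j$-configuration for any $j\in[J]$.
\end{lemma}

\begin{proof}
Let $\Psi$ be given by Proposition~\ref{P:area}. We first find $F_0,\ldots,F_\ell\colon R^d\to\R$ such that for all $x\in R^d$ and $j\in[J]$
\begin{equation}\label{E:cert}
\sum_{i=0}^\ell F_i(x)=0,\qquad F_0(x)+\sum_{i=1}^\ell F_i(x+P_i(n_j))=\Psi(P(n_j)).
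\end{equation}
In case (b) we take $F_0=F_3=\Psi$ and $F_1=F_2=-\Psi$, and use bi-additivity.

In case (a), the $(\ell+1)$-fold differences of $\Psi$ vanish, so
\[
\sum_{S\subseteq\{0,\ldots,\ell\}}(-1)^{|S|}\,\Psi\Big(\sum_{i\in S}u_i\Big)=0\qquad\text{for all }u_0,\ldots,u_\ell\in R^k.
\]
Assign to each proper subset $S$ an index outside $S$, and group the terms accordingly. This gives
\[
\Psi(u_0+\cdots+u_\ell)=\sum_{i=0}^\ell G_i(u_0,\ldots,u_\ell),
\]
where $G_i$ does not depend on $u_i$. For $x=(x_1,\ldots,x_\ell)\in(R^k)^\ell$ put
\[
F_i(x):=G_i(x_1+\cdots+x_\ell,-x_1,\ldots,-x_\ell).
\]
Let $v\in R^k$ and $u:=(x_1+\cdots+x_\ell+v,-x_1,\ldots,-x_\ell)$. Then $F_0(x)=G_0(u)$. For $i\ge1$, the value of $F_i$ at the point obtained from $x$ by adding $v$ to the $i$-th block is $G_i(u)$. These values add up to $\Psi(v)$. Taking $v=0$ and $v=P(n_j)$ proves \eqref{E:cert}.

Now color $x$ by the vector $(\lfloor m\{F_i(x)\}\rfloor)_{i\in[\ell]}$. If the $n_j$-configuration based at $x$ were monochromatic, then $\norm{F_i(x+P_i(n_j))-F_i(x)}<1/m$ for all $i\in[\ell]$. By \eqref{E:cert} we would get $\norm{\Psi(P(n_j))}<\ell/m\le\eta$, a contradiction.
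\end{proof}

\subsection{Colorings in the integers}
Given $n_1,\ldots,n_J\in\Z$ and $L\ge0$, let $D_L\subseteq\Z^d$ be the set of all sums of at most $L$ of the vectors $\pm P_i(n_j)$, with repetitions allowed. In particular $D_0=\{0\}$.

\begin{proposition}\label{P:local}
For all $J,L\in\N$ there is $W\in\N$ with the following property. If $n_1,\ldots,n_J$ are $W$-admissible, then $D_L$ has an $r$-coloring with no monochromatic $n_j$-configuration for any $j\in[J]$.
\end{proposition}

\begin{proof}
Suppose not. Then for every $N$ there are $N!$-admissible integers $n_{1,N},\ldots,n_{J,N}$ for which no such coloring exists. They define elements $n_1,\ldots,n_J\in{}^*\Z$, and all $p_i(n_j)$ are divisible. Let $\chi$ be the coloring of $R^d$ given by Lemma~\ref{L:color}.

Let $\Omega$ be the finite set of $w\in\Z^{\ell\times J}$ with $\sum_{i,j}|w_{ij}|\le L$. For $w\in\Omega$ put
\[
\pi_N(w):=\sum_{i,j}w_{ij}P_i(n_{j,N})\in\Z^d,\qquad \pi(w):=\sum_{i,j}w_{ij}P_i(n_j)\in R^d.
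\]
Consider the finitely many equations $\pi(w)=\pi(w')$ and $\pi(w)+P_i(n_j)=\pi(w')$, where $w,w'\in\Omega$. There is an $N$ such that each of them holds if and only if it holds with $\pi_N,n_{j,N}$ in place of $\pi,n_j$. For this $N$, the map $\pi_N(w)\mapsto\pi(w)$ is well defined on $D_L=\pi_N(\Omega)$, and it sends $n_{j,N}$-configurations to $n_j$-configurations. Composing it with $\chi$ gives a coloring that contradicts the choice of $n_{1,N},\ldots,n_{J,N}$.
\end{proof}

\begin{proposition}\label{P:neg}
The pattern $\bP$ fails the uniform coloring property for $r$ colors. Moreover, for every $J$ there is $W$ such that, for any $W$-admissible $n_1,\ldots,n_J$, some set of density greater than $1/(3r)$ contains no $n_j$-configuration for any $j$. In particular, $\bP$ fails the uniform density property.
\end{proposition}

\begin{proof}
\textit{1. Colorings.}
Let $M\in\N$, and let $s\ge1$ be the largest degree of a coordinate of $P$. Take $W$ from Proposition~\ref{P:local} for $J:=sM^2$ and $L:=M$. Let $S\subseteq\Z^d$ with $|S|\le M$. Since $|S-S|\le M^2$, there are at most $J$ integers $n$ for which $S$ contains an $n$-configuration. We may assume that one of them is $W$-admissible, and we list all the $W$-admissible ones as $n_1,\ldots,n_J$, with repetitions if necessary.

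Join two points of $S$ if they differ by some $\pm P_i(n_j)$. Each $n_j$-configuration in $S$ lies in one component of this graph, and each component lies in a translate of $D_M$. We color every component by the corresponding translate of the coloring of $D_M$. Then no configuration with a $W$-admissible parameter is monochromatic.

\smallskip
\textit{2. Dense sets.}
Let $J\in\N$. Choose $L_0$ with $1.1^{L_0}>(2L_0+1)^{\ell J}$, and take $W$ from Proposition~\ref{P:local} for $J$ and $L_0$. Let $n_1,\ldots,n_J$ be $W$-admissible. Since $|D_{L_0}|\le(2L_0+1)^{\ell J}$, there is $L<L_0$ such that
\[
\kappa:=|D_{L+1}|\le1.1\,|D_L|.
\]
Some color class $A$ of $D_L$ satisfies $|A|\ge|D_L|/r$, and it contains no $n_j$-configuration.

Form a random set $C\subseteq\Z^d$ by including each point independently with probability $1/\kappa$. Let $\Lambda$ be the set of those $x\in\Z^d$ such that exactly one $c\in C$ satisfies $x\in c+D_{L+1}$, and this $c$ satisfies $x-c\in A$. By the ergodic theorem, $\Lambda$ almost surely has density
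\[
\frac{|A|}{\kappa}\Big(1-\frac1\kappa\Big)^{\kappa-1}\ge\frac{\exp(-1)}{1.1\,r}>\frac1{3r}.
\]
Suppose that $\Lambda$ contains the $n_j$-configuration based at $x$, and let $c\in C$ be the point associated with $x$. Each $x+P_i(n_j)$ lies in $c+D_{L+1}$, so it is associated with the same $c$. Thus $A$ contains the $n_j$-configuration based at $x-c$, a contradiction.
\end{proof}

\section{Uniform recurrence}\label{S:pos}

Both positive results are obtained by mapping one finite model into $\Z^d$ in many ways.

\begin{lemma}\label{L:model}
Let $\bP$ be a pattern. Suppose that for every $\delta>0$ there are an abelian group $G$, a non-empty finite set $\Phi\subseteq G$, and elements $a_{ij}\in G$, for $i\in[\ell]$ and $j\in[J]$, such that:
\begin{enumerate}[(i)]
\item every $A\subseteq\Phi$ with $|A|\ge\delta|\Phi|$ contains $\{x,x+a_{1j},\ldots,x+a_{\ell j}\}$ for some $x$ and $j$;
\item for every $W$ there are a homomorphism $\pi\colon G\to\Z^d$ and $W$-admissible $n_1,\ldots,n_J$ with $\pi(a_{ij})=P_i(n_j)$ for all $i,j$.
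\end{enumerate}
Then $\bP$ has both uniform properties.
\end{lemma}

\begin{proof}
For $r$ colors, take $\delta=1/r$ and $S=\pi(\Phi)$, and apply (i) to the largest color class of the induced coloring of $\Phi$. Next, let $\Lambda$ have upper density at least $2\delta$. Averaging over $y\in\Z^d$, we find $y$ such that $\{x\in\Phi\colon y+\pi(x)\in\Lambda\}$ has at least $\delta|\Phi|$ elements, and we apply (i) to this set.
\end{proof}

\subsection{Patterns with an integer zero}
We use the theorem of Bergelson and Leibman \cite{BL} in its usual finite form. If $Q_1,\ldots,Q_\ell\colon\Z\to\Z^D$ are polynomial maps vanishing at $0$ and $\delta>0$, then there is $N$ such that every subset of $[N]^D$ with at least $\delta N^D$ elements contains $\{x,x+Q_1(h),\ldots,x+Q_\ell(h)\}$ for some $x$ and some $h\in[N]$.

\begin{proposition}\label{P:root}
If $P_1(n_0)=\cdots=P_\ell(n_0)=0$ for some $n_0\in\Z$, then $\bP$ has both uniform properties.
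\end{proposition}

\begin{proof}
Write $P_i(n_0+x)=\sum_{t=1}^sc_{it}x^t$ with $c_{it}\in\Q^d$. Let $G:=\Z^{\ell s}$ have basis $(b_{it})$, and let $Q_i(h):=\sum_th^tb_{it}$. With $N$ as above, take $\Phi:=[N]^{\ell s}$ and $a_{ih}:=Q_i(h)$ for $h\in[N]$. Then condition (i) of Lemma~\ref{L:model} holds.

Given $W$, choose $W'\in\N$ such that $W'c_{it}\in W\Z^d$ for all $i,t$. We take $W'$ so large that no $n_h:=n_0+W'h$ with $h\ge1$ is a common zero of the $P_i$. The $n_h$ are then $W$-admissible, and the homomorphism given by $\pi(b_{it}):=(W')^tc_{it}$ satisfies (ii).
\end{proof}

\subsection{Two-point patterns}
Let $P=(p_1,\ldots,p_d)$ be non-zero and jointly intersective. Let $f\in\Z[x]$ be a squarefree polynomial whose set of roots is $Z(P)$. Some power of $f$ lies in the ideal of $\Q[x]$ generated by the $p_i$. Clearing denominators, we see that $f$ has a root modulo every integer; in particular, $f$ is non-constant. Let $\fa:=f\,\Q[x]$. For $h\in\fa$, the tuple of polynomials $P(x+h)$ belongs to $\fa^d$.

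The next lemma says that Example~\ref{Ex:model} has no linear analogue.

\begin{lemma}\label{L:span}
The subgroup $E$ of $\fa^d$ generated by the differences $P(x+h)-P(x)$, $h\in\fa$, contains $P(x)$.
\end{lemma}

\begin{proof}
Let $s$ be the degree of $P$. For $h\in\fa$ and $t\in\Q$, the group $E$ contains $\sum_{j=1}^st^jh^jP^{(j)}/j!$. Taking $s$-fold differences in $t$ with arbitrary rational steps shows that $E$ contains $\Q h^sP^{(s)}$. Continuing downwards, it contains $\Q h^jP^{(j)}$ for every $j\ge1$. By polarization it contains $h_1\cdots h_jP^{(j)}$ for all $h_1,\ldots,h_j\in\fa$. Hence $E$ contains the module
\[
M:=\sum_{j=1}^s\Q[x]\,f^jP^{(j)}.
\]
For a root $\theta$ of $f$ let $f_\theta:=f/(x-\theta)$. Taylor's formula gives
\[
0=P(\theta)=P(x)+\sum_{j=1}^s\frac{(\theta-x)^j}{j!}P^{(j)}(x).
\]
Multiplying by $f_\theta^s$, we get $f_\theta^sP\in M\otimes\C$. The polynomials $f_\theta^s$ have no common root, so they generate the unit ideal of $\C[x]$. Thus $P\in M\otimes\C$. As $P$ has rational coefficients, $P\in M$.
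\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Let the pattern consist of the single map $P$. By Proposition~\ref{P:root} we may assume that $P$ has no integer zero.

\smallskip
\textit{1. Recurrence for actions of $\fa^d$.}
Let $(T^a)_{a\in\fa^d}$ be a measure preserving action on a probability space $(X,\mu)$, and let $\mu(A)>0$. By the spectral theorem,
\[
\mu(A\cap T^{-a}A)=\int e(\xi(a))\,d\sigma(\xi),
\]
where $\sigma$ is a finite positive measure on the group of homomorphisms $\xi\colon\fa^d\to\T$, and $\sigma(\{0\})\ge\mu(A)^2$. For each $\xi$, the map $h\mapsto\xi(P(x+h))$ is polynomial on $\fa$. If it is constant, then it vanishes by Lemma~\ref{L:span}. If not, then Lemma~\ref{L:Weyl} applies to it. By dominated convergence, the averages of $\mu(A\cap T^{-P(x+h)}A)$ along a F\o lner sequence in $\fa$ converge to a limit that is at least $\mu(A)^2$.

\smallskip
\textit{2. A finite model.}
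Let $\delta>0$. We claim that there is a non-empty finite $\Phi\subseteq\fa^d$ such that every subset with at least $\delta|\Phi|$ elements contains $a$ and $a+P(x+h)$, for some $a\in\fa^d$ and $h\in\fa$. Otherwise, take a F\o lner sequence $(\Phi_N)$ in $\fa^d$ and counterexamples $A_N\subseteq\Phi_N$. Let $T$ be the shift action on $\{0,1\}^{\fa^d}$. Consider the averages, over $a\in\Phi_N$, of the point masses at $T^a\mathbf 1_{A_N}$, and let $\mu$ be a weak limit point. Then $\mu$ is invariant, and the set $A=\{\omega\colon\omega(0)=1\}$ satisfies $\mu(A)\ge\delta$ and $\mu(A\cap T^{-P(x+h)}A)=0$ for all $h$. This contradicts Step 1.

As $\Phi$ is finite, finitely many $h_1,\ldots,h_J\in\fa$ suffice in the claim. Let $a_{1j}:=P(x+h_j)$, and let $G$ be the group generated by $\Phi$ and the $a_{1j}$. Condition (i) of Lemma~\ref{L:model} holds.

\smallskip
\textit{3. Specialization.}
The polynomials $h_j$ and the coordinates of the generators of $G$ form a finite subset of $\fa$. Given $W$, choose $z\in\Z$ with $f(z)$ so divisible that each of these polynomials takes at $z$ a value in $W\Z$. Evaluation at $z$ is then a homomorphism $\pi\colon G\to W\Z^d$. The integers $n_j:=z+h_j(z)$ satisfy $\pi(a_{1j})=P(n_j)$, and they are $W$-admissible because $P$ has no integer zero. So condition (ii) of Lemma~\ref{L:model} holds as well.
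\end{proof}

\section{Proof of Theorems \ref{T:A} and \ref{T:B}}

\begin{proof}[Proof of Theorem~\ref{T:A}]
By Proposition~\ref{P:root}, (i) implies (ii) and (iii). Suppose that $p$ has no integer root. Let $g$ be given by Lemma~\ref{L:sep} for $f=pp'$ and $Z=Z(p)$. The pair $P:=(gp,p)$ is jointly intersective and has no integer zero, and $U=y_1$ is separating for it. Proposition~\ref{P:neg} applies to the rectangle pattern \eqref{E:rect} and to $\mathbf C_2(P)$, which is the three-point pattern in the statement. So (ii) and (iii) fail.

If all roots of $p$ are real, then for any two roots $\theta<\theta'$ we have
\[
\int_\theta^{\theta'}xp(x)p'(x)\,dx=-\frac12\int_\theta^{\theta'}p(x)^2\,dx\ne0 .
\]
Hence $g(x)=x$ has the property required by Lemma~\ref{L:sep}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Take $P=(xp,p)$ in the proof of Proposition~\ref{P:area}. The only root of $p$ in $\Z_2$ is $-1/3$, and the only root in $\Z_3$ is $-1/2$. So $n_j(o_3)=-1/2$ and $n_j(o_2)=-1/3$ for every $j$. Let $\gamma$ be a path from $o_3$ to $o_2$, and let $c$ be as in Example~\ref{Ex:model}. Then $\Psi(u,v):=c\operatorname{Re}\int_\gamma u\,dv$ is bi-additive, and $\Psi(P(n_j))=1/2$ for all $j$. The coloring of Example~\ref{Ex:model} shows that Lemma~\ref{L:color} holds with four colors. Propositions~\ref{P:local} and~\ref{P:neg} use $r$ only through that lemma, so they hold with $r=4$.
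\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
The first assertion follows from Proposition~\ref{P:root}. Suppose that $P$ has no integer zero. After relabeling, $p_k$ is non-constant. Then $\Q[x]$ is a finitely generated module over the subring $\Q[p_1,\ldots,p_k]$, and by assumption the two rings have the same fraction field. A common denominator of the generators is a non-zero polynomial $c$ with
\[
c\,\Q[x]\subseteq\Q[p_1,\ldots,p_k].
\]
Let $g$ be given by Lemma~\ref{L:sep} for $f=cp_k'$ and $Z=Z(P)$. We can write $gc=U(P)$ with $U\in\Q[y_1,\ldots,y_k]$, and this $U$ is separating for $P$. By Proposition~\ref{P:neg}, the pattern $\mathbf C_\ell(P)$ has neither property when $\ell\ge\deg U+1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} V.~Bergelson and A.~Leibman. Polynomial extensions of van der Waerden's and Szemer\'edi's theorems. \emph{J. Amer. Math. Soc.} 9 (1996), 725--753.
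\bibitem{BLL} V.~Bergelson, A.~Leibman, and E.~Lesigne. Intersective polynomials and the polynomial Szemer\'edi theorem. \emph{Adv. Math.} 219 (2008), 369--388.
\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{Chen} K.-T.~Chen. Integration of paths---a faithful representation of paths by noncommutative formal power series. \emph{Trans. Amer. Math. Soc.} 89 (1958), 395--407.
\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
\bibitem{FK1} N.~Frantzikinakis and B.~Kuca. Joint ergodicity for commuting transformations and applications to multiple recurrence. \emph{Invent. Math.} 239 (2025), 621--706.
\bibitem{FK2} N.~Frantzikinakis and B.~Kuca. Ergodic averages for sparse corners. Preprint, 2025.
\bibitem{FLW} N.~Frantzikinakis, E.~Lesigne, and M.~Wierdl. Sets of $k$-recurrence but not $(k+1)$-recurrence. \emph{Ann. Inst. Fourier} 56 (2006), 839--849.
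\bibitem{FS} N.~Frantzikinakis and D.~Sclosa. Multidimensional Szemer\'edi theorem for pairwise independent jointly intersective polynomials. arXiv:2610.18657, 2026.
\bibitem{FuK} H.~Furstenberg and Y.~Katznelson. An ergodic Szemer\'edi theorem for commuting transformations. \emph{J. Analyse Math.} 34 (1978), 275--291.
\bibitem{KM} T.~Kamae and M.~Mend\`es France. Van der Corput's difference theorem. \emph{Israel J. Math.} 31 (1978), 335--342.
\bibitem{Lang} S.~Lang. \emph{Algebra}, revised third edition. Springer, 2002.
\bibitem{Sh} I.~R.~Shafarevich. \emph{Basic Algebraic Geometry 2}, second edition. Springer, 1994.
\end{thebibliography}

\end{document}
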